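\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}
\usepackage[margin=2.5cm]{geometry}

\begin{document}

\title{Maximal strength of R-parity violating Yukawa-like interactions
induced by supersymmetry breaking}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Soft trilinear R-parity violating (RPV) terms induce Yukawa-like couplings at
one loop. We show that the longevity of the vacuum places upper limits on these
couplings which, on shell, do not depend on any superpartner mass. The limits
cover the $LLE$, $LQD$ and $UDD$ operators and range from $9\times10^{-4}$ to
$6\times10^{-2}$. Explicit spectra reach 80\% of each of them. If the potential
is required to be bounded from below, at most three of the 45 soft couplings
remain free.
\end{abstract}

\section{Introduction}

The RPV couplings $\lambda$, $\lambda'$ and $\lambda''$ \cite{review} are
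naturally small if R-parity is broken only by soft terms, because they then
first appear through a gaugino--sfermion loop. Bar-Shalom and Roy
\cite{BR,Roy} proposed this mechanism and worked out the leptonic case. At
selected spectra, and for soft couplings of about 150 GeV, they found effective
couplings of up to $2\times10^{-3}$. Roy also displayed an enhancement at the
two-slepton threshold \cite{Roy}. Krnjaic and Tsai \cite{KT} later built a
baryonic model, and estimated $\lambda''\sim10^{-2}$ for a soft term of the order
of the squark masses. These are typical values. They leave open how large the
couplings can become when the soft term, the masses and the momentum are all
varied.

The closest work on such a question is that of Borzumati, Farrar, Polonsky and
Thomas \cite{BFPT}. They computed the analogous R-parity conserving form
factors, and used the lifetime of the vacuum to limit radiative fermion masses.
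We borrow this idea from them. Related limits on R-parity conserving trilinear
terms are given in Refs.~\cite{CHH,CD,Park}.

Here we determine the largest possible on-shell RPV coupling to within 20\%, in
all three sectors and over all spectra. The main new ingredient is an
inequality for the triangle function which is uniform in its three masses and
holds below, at and above threshold. It contains the same combination of masses
as the limit from tunnelling, so the spectrum cancels when the two are combined.
We also find the only flavour structure that a potential bounded from below can
have, and we correct a relative sign in the largest form factor of
Ref.~\cite{BR}. All results refer to the one-loop vertex and the tree-level
potential.

\section{Effective operators in the three sectors}

We take the R-parity conserving superpotential of the minimal supersymmetric
standard model. It contains
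$Y^e_{jk}\hat H_d\hat L_j\hat E^c_k+Y^d_{jk}\hat H_d\hat Q_j\hat D^c_k$, with
invertible Yukawa matrices. To the usual soft terms we add
\begin{equation}
\Delta V=\tfrac12a_{ijk}\tilde L_i\tilde L_j\tilde E^c_k
+a'_{ijk}\tilde L_i\tilde Q_j\tilde D^c_k
+\tfrac12a''_{ijk}\tilde U^c_i\tilde D^c_j\tilde D^c_k+{\rm h.c.}
\label{soft}
\end{equation}
The sfermion mass matrices are arbitrary and positive. We diagonalize them by
rotating whole superfields, so that gaugino vertices stay flavour diagonal.
Electroweak breaking is neglected in comparison with the superpartner masses.
It is restored for the leptonic operators at the end of Section~5.

Consider one monomial $a\,\phi_1\phi_2\phi_3$ of (\ref{soft}). Let $m_i$ be the
scalar masses and $\psi_i$ the fermionic partners. We define the form factor
$y(s)$ by the one-particle irreducible vertex
\begin{equation}
{\cal L}^{eff}=-y(s)\,\phi_3\psi_1\psi_2+{\rm h.c.},
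\end{equation}
where the fermions are massless and on shell, and $s$ is the squared momentum of
$\phi_3$. Thus $y$ has the normalization of $\lambda$, $\lambda'$ or
$\lambda''$. Up to signs, the leptonic form factors $A_L$, $C_L$ and $D_L$ of
Ref.~\cite{Roy} are $16\pi^2y/a$. As in that work, slepton--Higgs mixing is not
part of the form factor. It depends on the bilinear soft terms and gives a
separate coupling proportional to a Higgs Yukawa matrix.

A one-loop graph for this vertex must contain a vertex from (\ref{soft}), since
all the others conserve baryon and lepton number. Two legs of that vertex lie in
the loop and the third is the external scalar. The loop is closed by a gaugino.
(A higgsino gives fermions of the opposite chirality.) The two couplings
$-\sqrt2g_G\,\phi^*T^A\psi\lambda^A$ and the mass term in the gaugino propagator
supply a factor $2g_G^2M_G^*\,T_1^AT_2^A$. Gauge invariance of the monomial gives
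\[
2T_1^AT_2^A=C_G(\phi_3)-C_G(\phi_1)-C_G(\phi_2)\equiv c_G ,
\]
where $C_G$ is the quadratic Casimir of the gauge factor $G$. Therefore
\begin{equation}
y(s)=\frac{a}{16\pi^2}\sum_Gc_G\,g_G^2\,M_G^*\,I(s;|M_G|,m_1,m_2),
\label{y}
\end{equation}
\begin{equation}
I(s;M,m_1,m_2)=\int_{x_i\ge0}
\frac{d^3x\;\delta(1-x_0-x_1-x_2)}{x_0M^2+x_1m_1^2+x_2m_2^2-x_1x_2s-i0}.
\label{I}
\end{equation}
The $c_G$ are listed in Table~\ref{tab}. As a check, the monomial
$H_d\tilde Q\tilde D^c$ has $c_{SU(3)}=-8/3$, and (\ref{y}) reproduces the known
gluino coefficient $-2\alpha_s/3\pi$ \cite{BFPT}.

For an external $\tilde E^c$ we find $c_{SU(2)}=-\frac12-1$, where the two terms
come from the neutral and the charged wino. In the limit of unmixed gauginos,
Eq.~(7) of Ref.~\cite{BR} has $-\frac12+1$ instead, which is the value for an
isotriplet lepton pair. The pair is a singlet: the soft term contains
$\tilde\nu_i\tilde e_j-\tilde e_i\tilde\nu_j$, and the charged wino graph uses the
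second product. For equal gaugino masses this increases $|D_L|$ by the factor
$(3g^2-g'^2)/(g^2+g'^2)\simeq2$. The upper limits below hold with either sign.

\section{Momentum dependence of the form factors}

We prove that, for all positive $M$, $m_1$ and $m_2$,
\begin{align}
\sqrt{m_1^2+m_2^2+s}\;M|I(s)|&\le4\sqrt{\ln2}\simeq3.33 &&(s\ge0),\label{B1}\\
\sqrt{s}\;M|I(s)|&\le\pi\sqrt{\ln2}\simeq2.62 &&(s\ge0),\label{B2}\\
\sqrt{m_1^2+m_2^2}\;M|I(s)|&\le1 &&(s\le0).\label{B3}
\end{align}

\paragraph{A one-dimensional representation.}
Put $\Delta=x_0M^2+x_1m_1^2+x_2m_2^2$. The coefficient of $s^n$ in (\ref{I}) is
the integral of $(x_1x_2)^n/\Delta^{n+1}$ over the simplex. Feynman's formula and
$\int_0^\infty t^{n+1}(t+\Delta)^{-2n-3}dt=\Delta^{-n-1}\,n!\,(n+1)!/(2n+2)!$ show
that this coefficient equals
\[
\frac1{n+1}\int_0^\infty
\frac{t^{n+1}\,dt}{(t+M^2)\,[(t+m_1^2)(t+m_2^2)]^{n+1}} .
\]
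Summing over $n$ gives
\begin{equation}
I(s)=\frac1s\int_0^\infty\frac{dt}{t+M^2}\,
\ln\frac{(t+m_1^2)(t+m_2^2)}{(t+m_1^2)(t+m_2^2)-st}.
\label{spec}
\end{equation}
Both sides are analytic off the cut $s\ge(m_1+m_2)^2$, so (\ref{spec}) holds in
the whole cut plane.

By (\ref{I}), $I$ is positive and increasing for real $s$ below the cut. Hence
for $s\le0$
\[
I(s)\le I(0)\le\int_0^\infty\frac{dt}{(t+M^2)(t+m_1^2+m_2^2)}
\le\frac1{M\sqrt{m_1^2+m_2^2}},
\]
where the last step is the Cauchy--Schwarz inequality. This proves (\ref{B3}).
Monotonicity also shows that it suffices to prove (\ref{B1}) and (\ref{B2}) for
$s\ge(m_1+m_2)^2$.

\paragraph{Removing the gaugino mass.}
Choose units with $m_1m_2=1$, and write $m_{1,2}^2=e^{\pm\eta}$ and
$s=2\cosh\eta-2\cosh\zeta$ with $|{\rm Im}\,\zeta|<\pi$. The denominator inside
the logarithm in (\ref{spec}) becomes $(t+e^\zeta)(t+e^{-\zeta})$. With
$w=\frac12+i\omega$ we use the Mellin formulas
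\[
\frac1{t+M^2}=\frac12\int_{-\infty}^\infty
\frac{t^{w-1}M^{-2w}}{\cosh\pi\omega}\,d\omega,\qquad
\int_0^\infty t^{w-1}\ln\Big(1+\frac zt\Big)dt=\frac{\pi z^w}{w\cosh\pi\omega},
\]
the second of which holds for $|\arg z|<\pi$. The double integral converges
absolutely, and we obtain
\begin{equation}
MI(s)=\frac\pi{2s}\int_{-\infty}^\infty
\frac{M^{-2i\omega}\,N(\omega)}{w\cosh^2\pi\omega}\,d\omega,\qquad
N=2\cosh w\eta-2\cosh w\zeta .
\label{mellin}
\end{equation}
The gaugino mass now enters only through a phase.

Since $N$ grows no faster than $e^{\pi|\omega|}$, dominated convergence allows us
to go to the upper edge of the cut, $\zeta=\theta-i\pi$ with $\theta\ge0$. Set
$\alpha=(\theta+\eta)/2$, $\beta=(\theta-\eta)/2$ and
$\tau=\tanh\alpha\tanh\beta$. Then
\begin{equation}
s=4\cosh\alpha\cosh\beta,\qquad\frac{m_1^2+m_2^2+s}{s}=\frac{3-\tau}2,
\label{kin}
\end{equation}
and $N=-4\sinh[w(\alpha-\frac{i\pi}2)]\,\sinh[w(\beta-\frac{i\pi}2)]$. The
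identity $2|\sinh(x+ix')|^2=\cosh2x-\cos2x'$ gives
\[
|N|^2=s\cosh^2\!\pi\omega\;(1+r_\alpha)(1+r_\beta),\qquad
r_\alpha=\frac{\sinh\alpha\sinh\pi\omega-\sin2\alpha\omega}
{\cosh\alpha\cosh\pi\omega}.
\]
Here $1+r_\alpha\ge0$, and $r_\alpha$ is odd both in $\alpha$ and in $\omega$.

Define the average $\langle f\rangle=\int_{-\infty}^\infty
f\,d\omega/\cosh\pi\omega$. We need the standard integrals $\langle1\rangle=1$,
$\langle|w|^{-2}\rangle=4\ln2$ and
\begin{equation}
\langle\tanh^2\pi\omega\rangle=\frac12,\qquad
\Big\langle\frac{\omega\sinh\pi\omega}{\cosh^2\pi\omega}\Big\rangle=\frac1{\pi^2},
\qquad
\Big\langle\frac{\omega^2}{\cosh^2\pi\omega}\Big\rangle=\frac18-\frac1{\pi^2}.
\label{ints}
\end{equation}
Taking absolute values in (\ref{mellin}) gives
\begin{equation}
\sqrt s\,M|I|\le\frac\pi2
\Big\langle|w|^{-1}\sqrt{(1+r_\alpha)(1+r_\beta)}\Big\rangle .
\label{av}
\end{equation}

\paragraph{Removing the scalar masses.}
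The square root in (\ref{av}) is at most $1+(r_\alpha+r_\beta)/2$, and the odd
terms average to zero. Since $\langle|w|^{-1}\rangle^2\le4\ln2$, this proves
(\ref{B2}). For $\tau\ge0$, (\ref{B1}) follows from (\ref{B2}) and (\ref{kin}),
because $3\pi^2/2<16$.

Now let $\tau<0$. For $\alpha,\omega\ge0$ we have
$\sin2\alpha\omega\le2\omega\sinh\alpha$, and so
\[
r_\alpha\ge q(\omega)\tanh\alpha\ge0,\qquad
q(\omega)=\frac{\sinh\pi\omega-2\omega}{\cosh\pi\omega}.
\]
As $\alpha$ and $\beta$ have opposite signs, $r_\alpha r_\beta\le-|\tau|q^2$ for
every $\omega$. By (\ref{ints}), $b\equiv\langle q^2\rangle=1-8/\pi^2$. Applying
the Cauchy--Schwarz inequality to (\ref{av}) and using (\ref{kin}), we find
\[
(m_1^2+m_2^2+s)\,M^2|I|^2\le\pi^2\ln2\;(1-b|\tau|)\,\frac{3+|\tau|}2 .
\]
Because $b<1/5$, the right side increases on $0\le|\tau|\le1$. Its value at
$|\tau|=1$ is $16\ln2$. This completes the proof of (\ref{B1}).

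The constants are close to the best possible ones. For $M=m_1=m_2=m$ and
$s=4m^2$, folding the integral (\ref{spec}) at $t=m^2$ gives
\begin{equation}
I=\frac1{2m^2}\int_0^1\frac{dx}x\ln\frac{1+x}{1-x}=\frac{\pi^2}{8m^2}.
\label{thr}
\end{equation}
The left sides of (\ref{B1}) and (\ref{B2}) are then 3.02 and 2.47. The bound
(\ref{B3}) is saturated at $s=0$ for $M=m_1$ and $m_2\to0$.

\section{Stability and lifetime of the vacuum}

\paragraph{Boundedness from below.}
The operators in (\ref{soft}) label well-known flat directions \cite{GKM}, and
there is no RPV superpotential to lift them. We show that the renormalizable
potential can be bounded from below only if, for some vector $\xi_i$,
\begin{equation}
a_{ijk}=\xi_iY^e_{jk}-\xi_jY^e_{ik},\qquad a'_{ijk}=\xi_iY^d_{jk},\qquad
a''_{ijk}=0.
\label{align}
\end{equation}

Write $\Delta V=P+P^*$. Let $\phi$ be a configuration on which the Higgs fields
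and all $F$- and $D$-terms vanish. For complex $z$, the potential at $z\phi$ is
$2\,{\rm Re}\,[z^3P(\phi)]+O(|z|^2)$. Boundedness therefore requires $P(\phi)=0$.
Equal values of $\tilde U^c_i,\tilde D^c_j,\tilde D^c_k$ ($j\ne k$) in three
different colours form such a configuration, so $a''=0$.

Next switch on flavour vectors $\nu,e$ in $\tilde L$ and $E$ in $\tilde E^c$. In a
single colour, switch on also $d$ in the lower component of $\tilde Q$ and $D$ in
$\tilde D^c$. The $D$- and $F$-terms vanish when
\begin{gather*}
\nu^\dagger e=0,\quad|e|=|E|,\quad|d|=|D|,\quad|\nu|^2=|e|^2+|d|^2,\\
\nu^TY^eE=0,\qquad e^TY^eE+d^TY^dD=0 ,
\end{gather*}
and $P=a_{ijk}\nu_ie_jE_k+a'_{ijk}\nu_id_jD_k$. We make three choices.

(i) Take $e=E=0$. For each $i$, the matrix $a'_i$ must obey $d^Ta'_iD=0$ whenever
$d^TY^dD=0$. Every $D$ is then an eigenvector of $(Y^d)^{-1}a'_i$. Hence
$a'_i=\xi'_iY^d$ for some number $\xi'_i$.

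(ii) Take $d=D=0$ and write $a_{ijk}=\epsilon_{ijl}X_{lm}Y^e_{mk}$. For any
$n=Y^eE\ne0$, let $\nu,e$ be an orthogonal basis of the plane $x^Tn=0$. Then
$\nu\times e$ is a nonzero multiple of $n$, so $P=0$ means $n^TXn=0$. Hence $X$ is
antisymmetric, $X_{lm}=\epsilon_{lpm}\xi_p$. This is the first relation in
(\ref{align}).

(iii) With these forms, $P=(\xi-\xi')^T\nu\;\,e^TY^eE$ on any flat configuration.
Given a direction for $\nu$, choose $e\ne0$ orthogonal to it and
$E\propto(Y^e)^{-1}e^*$. Then $\nu^TY^eE=0$ and $e^TY^eE\ne0$. The remaining
conditions are met by choosing $d$, $D$ and the length of $\nu$. Thus $\xi=\xi'$,
and (\ref{align}) follows.

Any other soft RPV term leaves the vacuum at best metastable, so the relevant
constraint is its lifetime.

\paragraph{Lifetime.}
Let ${\cal T}=\int\sum|\partial\phi|^2$ and ${\cal U}=\int V$ be the Euclidean
kinetic and potential terms of a scalar configuration, with $V=0$ in the vacuum.
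The least bounce action is
\begin{equation}
S_B=\inf_{{\cal U}<0}\frac{{\cal T}^2}{4|{\cal U}|}.
\label{SB}
\end{equation}
This is the reduced problem of Coleman, Glaser and Martin \cite{CGM}: a
minimizer, suitably dilated, is a solution of least action. For several fields a
minimizer exists \cite{BL,Blum} if, in particular, $V$ is a quartic polynomial
which is non-negative near the vacuum, negative somewhere, and bounded below by
$-{\rm const}\,(1+|\phi|^3)$. This covers our case. If $V\ge0$ we put $S_B=\infty$.
Survival of the vacuum requires $S_B\ge S_0$, where
$S_0\simeq400+4\ln(m/{\rm TeV})$ for a mass scale $m$ \cite{CHH,Sarid}.

Following Refs.~\cite{CHH,Sarid}, we bound $S_B$ from above on a straight line in
field space. Give a common modulus $f$ to the three fields
$(\tilde\nu_i,\tilde e_j,\tilde E^c_k)$ with $i\ne j$, or to
$(\tilde\nu_i,\tilde d_j,\tilde D^c_k)$ in one colour, or to
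$(\tilde U^c_i,\tilde D^c_j,\tilde D^c_k)$ in three colours. The $D$-terms vanish.
With a suitable phase,
\begin{equation}
V=\Sigma f^2-2|a|f^3+h^2f^4,\qquad\Sigma=m_1^2+m_2^2+m_3^2 .
\label{line}
\end{equation}
In the three cases, $h^2$ is $|Y^e_{ik}|^2+|Y^e_{jk}|^2$, $|Y^d_{jk}|^2$ and $0$.

For a profile $u\ge0$ let $K=\int(\partial u)^2$ and $N_p=\int u^p$. Insert
$f=f_0u$ in (\ref{SB}), so that ${\cal T}=3f_0^2K$, and choose
$f_0=\Sigma N_2/(|a|N_3)$. This gives
\[
S_B\le\frac{9K^2N_2}{4N_3^2}
\left[\frac{|a|^2}\Sigma-h^2\,\frac{N_2N_4}{N_3^2}\right]^{-1}
\]
whenever the bracket is positive. The profile $u=(1+x^2)^{-3}$ has
$K=12\pi^2/35$ and $N_{2,3,4}=\pi^2/20,\ \pi^2/56,\ \pi^2/110$. Whatever the sign
of the bracket, $S_B\ge S_0$ thus implies
\begin{equation}
|a|\le\kappa\sqrt\Sigma,\qquad
\kappa^2=\frac{\sigma_0}{S_0}+\frac{392}{275}\,h^2,\qquad
\sigma_0=\frac{5184\,\pi^2}{125}\simeq409.3 .
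\label{amax}
\end{equation}

To show that a given vacuum is long-lived we need the opposite inequality, and it
must hold for all paths in field space. (Other lower bounds on bounce actions are
given in Ref.~\cite{lower}.) Suppose that only one independent coupling in
(\ref{soft}) is present. Suppose also that the R-parity conserving soft potential
is a sum of non-negative mass terms. We may drop the $F$- and $D$-terms, which are
non-negative. The Cauchy--Schwarz inequality, or Hadamard's inequality for $UDD$,
then gives
\[
V\ge\sum_{i=1}^3m_i^2\rho_i^2-2|a|\rho_1\rho_2\rho_3 ,
\]
where $\rho_i$ is the norm of the gauge multiplet $\phi_i$. Also
${\cal T}\ge\sum_iK[\rho_i]$.

Let $\sigma=\inf_u9K^2N_2/(4N_3^2)$, so that $N_3\le\frac32K\sqrt{N_2/\sigma}$ for
every profile. Put $R=\prod_iN_2[\rho_i]^{1/6}$ and
$\bar m^2=(m_1m_2m_3)^{2/3}$. H\"older's inequality and the inequality of the
arithmetic and geometric means give
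\[
\int\rho_1\rho_2\rho_3\le\prod_iN_3[\rho_i]^{1/3}\le\frac{{\cal T}R}{2\sqrt\sigma},
\qquad
-{\cal U}\le\frac{|a|{\cal T}R}{\sqrt\sigma}-3\bar m^2R^2
\le\frac{|a|^2{\cal T}^2}{12\,\sigma\bar m^2}.
\]
By (\ref{SB}),
\begin{equation}
S_B\ge\frac{3\sigma\,(m_1m_2m_3)^{2/3}}{|a|^2}.
\label{Slow}
\end{equation}
Applying (\ref{SB}) to one canonical real field with potential
$\varphi^2-\varphi^3$ shows that its bounce action is $\sigma/9$. The published
value of that action is 45.4 \cite{Sarid}. Hence $\sigma\simeq409$, very close to
$\sigma_0$.

\section{The largest effective couplings}

Define $g_*^2=\sum_G|c_G|\,g_G^2$. On the mass shell, $s=m_3^2$, the square root
in (\ref{B1}) is exactly the factor $\sqrt\Sigma$ of (\ref{amax}). Inserting both
inequalities in (\ref{y}) gives our main result. \emph{For any scalar and gaugino
masses, any phases and any set of soft couplings (\ref{soft}), a vacuum with
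$S_B\ge S_0$ has}
\begin{equation}
\boxed{\;|y(s)|\le y_{\max}\equiv\frac{\sqrt{\ln2}}{4\pi^2}\,\kappa\,g_*^2
\qquad\mbox{for all }s\ge m_3^2.\;}
\label{main}
\end{equation}
For $0\le s<m_3^2$ the right side is multiplied by
$[\Sigma/(m_1^2+m_2^2+s)]^{1/2}$. For $s\le0$, which is the range relevant at low
energies, (\ref{B3}) gives
\begin{equation}
\frac{|y(s)|^2}{m_3^2}\le\Big(\frac{\kappa g_*^2}{16\pi^2}\Big)^2
\Big(\frac1{m_3^2}+\frac1{m_1^2+m_2^2}\Big).
\end{equation}
If the vacuum is absolutely stable, (\ref{line}) requires $|a|\le h\sqrt\Sigma$.
Then $\kappa$ can be replaced in all these limits by the Yukawa coupling $h$.

The limits refer to the flavour basis of Section~2. If the fermion mass basis
differs from it, two unitary $3\times3$ rotations act on the fermion indices. An
entry in that basis is then at most three times the largest $y_{\max}$ of the
same type.

\paragraph{Nearly maximal spectra.}
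Take diagonal $Y^e$ and $Y^d$ and a single coupling with $h=0$, such as
$a_{123}$, $a'_{ijk}$ with $j\ne k$, or any $a''_{ijk}$. Let the other soft terms
be as assumed for (\ref{Slow}), and choose
\begin{equation}
m_1=m_2=m,\quad m_3=2m,\quad M_G=\pm m,\quad
|a|=2^{1/3}\sqrt{3\sigma/S_0}\;m ,
\label{point}
\end{equation}
where the sign of $M_G$ is that of $c_G$. By (\ref{Slow}), $S_B\ge S_0$. By
(\ref{y}) and (\ref{thr}), $|y(m_3^2)|=g_*^2|a|/(128\,m)$. Therefore
\begin{equation}
\frac{|y(m_3^2)|}{y_{\max}}
=\frac{2^{1/3}\sqrt3\,\pi^2}{32\sqrt{\ln2}}\sqrt{\frac\sigma{\sigma_0}}
\simeq0.808\sqrt{\frac\sigma{\sigma_0}}>0.8 .
\end{equation}
For $h=0$, the supremum of the on-shell coupling over all long-lived vacua thus
lies between $0.8\,y_{\max}$ and $y_{\max}$. Only the lower end uses the numerical
value of $\sigma$, and it tolerates a 1\% error in that value.

\paragraph{Electroweak breaking.}
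Consider the setting of Refs.~\cite{BR,Roy}. There, lepton Yukawa couplings and
left--right slepton mixing are neglected, while $D$-term splittings and
neutralino and chargino mixing are kept. A limit of the form (\ref{main}) holds
on this entire parameter space, for the following reasons.

With the Higgs fields held at their vacuum values, the sleptons on our line do
not change the $D$-terms. So (\ref{line}) and (\ref{amax}) hold with $h=0$. The
$D$-term mass shifts are linear in $T_3$ and $Y$, and cancel among the three
scalars at a cubic vertex. So $\Sigma$ is also the sum of the physical squared
masses.

Neutralino $n$ contributes to (\ref{y}) with the coefficient $G_{1n}G_{2n}$ in
place of $c_Gg_G^2$. Here $G_{in}=\sqrt2\,(g'Y_iZ_{1n}+gT_{3i}Z_{2n})$ and $Z$ is
unitary. Hence $\sum_n|G_{in}|^2$ equals $(g^2+g'^2)/2$ for a doublet slepton and
$2g'^2$ for a singlet. Charginos contribute only to $D_L$. Their coefficients are
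$g^2$ times products of entries from rows of two unitary matrices, so their moduli
sum to at most $g^2$. Since (\ref{B1}) is uniform in $M$, it applies to each mass
eigenstate. The Cauchy--Schwarz inequality then gives (\ref{main}) with
\begin{equation}
g_*^2=g'\sqrt{g^2+g'^2}\ \ \mbox{for }A_L,\ C_L,\qquad
g_*^2=\tfrac12(3g^2+g'^2)\ \ \mbox{for }D_L ,
\label{ew}
\end{equation}
for all gaugino masses, $\mu$ and $\tan\beta$.

\section{Numerical values}

For $S_0=400$ and $h=0$, Eq.~(\ref{main}) reads $y_{\max}\simeq0.0213\,g_*^2$. A
nonzero $h$ multiplies this by at most $(1+1.4h^2)^{1/2}$. Table~\ref{tab} follows
by inserting gauge couplings appropriate to the TeV scale. With arbitrary
neutralino and chargino mixing, (\ref{ew}) raises the first limit to
$5.7\times10^{-3}$ and leaves the second unchanged.

\begin{table}[ht]
\begin{center}
\caption{Group factors, the upper limit (\ref{main}), and the coupling reached at
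the point (\ref{point}). We use $g_s^2=1.1$, $g^2=0.41$, $g'^2=0.13$, $S_0=400$
and $h=0$. Limits are rounded up and reached values are rounded down.}
\label{tab}
\medskip
\begin{tabular}{|c|c|c|c|c|c|c|}
\hline
Operator&Scalar&$c_{SU(3)}$&$c_{SU(2)}$&$c_Y$&Limit $\times10^3$&
Reached $\times10^3$\\
\hline
$LLE$&$\tilde L$&0&0&$-1$&2.8&2.2\\
&$\tilde E^c$&0&$-3/2$&$1/2$&14.6&11.6\\
\hline
$LQD$&$\tilde L$&$-8/3$&0&$1/9$&63&50\\
&$\tilde Q$&0&0&$-1/3$&0.93&0.73\\
&$\tilde D^c$&0&$-3/2$&$-1/6$&13.6&10.8\\
\hline
$UDD$&$\tilde U^c$&$-4/3$&0&$2/9$&32&25\\
&$\tilde D^c$&$-4/3$&0&$-4/9$&33&26\\
\hline
\end{tabular}
\end{center}
\end{table}

A common strength of order $10^{-3}$ does not describe the range of this
mechanism. The singlet slepton coupling can exceed $10^{-2}$, and the coupling of
a slepton to quarks can reach $5\times10^{-2}$. The leptoquark coupling of a
doublet squark, on the other hand, stays below $10^{-3}$ for small $h$, even at
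threshold. A measured coupling well above its limit would point to another source
of R-parity violation, or to new fields that stabilize the potential.

Neutrino masses do not exclude the nearly maximal leptonic point. With $a_{123}$
alone and diagonal mass matrices, the lepton numbers $(L_e,L_\mu,L_\tau)$ change
only by integer multiples of $(1,1,-1)$. This familiar selection rule forbids
bilinear RPV terms and Majorana neutrino masses to all orders. We have not imposed
collider or flavour constraints, which depend on the mass scale and can only lower
the allowed couplings.

Finally, the inequalities are exact for the one-loop vertex and the tree-level
bounce action, and we have not computed corrections to either. These may matter in
the Coulombic region very close to threshold, or when $|a|$ approaches $4\pi$
times the smallest of the three scalar masses.

\begin{thebibliography}{99}
\bibitem{review} R.~Barbier {\it et al.}, Phys. Rept. {\bf 420} (2005) 1,
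hep-ph/0406039.
\bibitem{BR} S.~Bar-Shalom and S.~Roy, Phys. Rev. {\bf D69} (2004) 075004,
hep-ph/0304170.
\bibitem{Roy} S.~Roy, hep-ph/0409260.
\bibitem{KT} G.~Krnjaic and Y.~Tsai, arXiv:1304.7004.
\bibitem{BFPT} F.~Borzumati, G.~R.~Farrar, N.~Polonsky and S.~Thomas,
Nucl. Phys. {\bf B555} (1999) 53, hep-ph/9902443.
\bibitem{CHH} M.~Claudson, L.~J.~Hall and I.~Hinchliffe,
Nucl. Phys. {\bf B228} (1983) 501.
\bibitem{CD} J.~A.~Casas and S.~Dimopoulos, hep-ph/9606237.
\bibitem{Park} J.-h.~Park, arXiv:1011.4939.
\bibitem{GKM} T.~Gherghetta, C.~Kolda and S.~P.~Martin,
Nucl. Phys. {\bf B468} (1996) 37.
\bibitem{CGM} S.~Coleman, V.~Glaser and A.~Martin,
Commun. Math. Phys. {\bf 58} (1978) 211.
\bibitem{BL} H.~Brezis and E.~H.~Lieb, Commun. Math. Phys. {\bf 96} (1984) 97.
\bibitem{Blum} K.~Blum, M.~Honda, R.~Sato, M.~Takimoto and K.~Tobioka,
arXiv:1611.04570, Sections 2 and 4.
\bibitem{Sarid} U.~Sarid, hep-ph/9804308.
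\bibitem{lower} A.~Aravind, D.~Lorshbough and S.~Paban, arXiv:1401.1230;
R.~Sato and M.~Takimoto, arXiv:1707.01099.
\end{thebibliography}

\end{document}
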